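\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Quantum Teleportation with a Nearly Complete Bell Measurement\\
from a Fixed Gaussian Circuit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a polarization qubit can be teleported through one Bell pair,
with no discarded events and with fidelity arbitrarily close to one, when the
sender has only a fixed Gaussian circuit and photon counters. Nonlinear
crystals enter only as classically pumped amplifiers. No single-photon
upconversion, non-Gaussian ancilla, or feed-forward is used in the measurement.
The best previous analyzer of this kind succeeds with probability $64.3\%$.
Ours has error $O(1/N)$ with $O(N)$ counters and extends to GHZ projections of
any number of photons. It is a generalized Bell measurement: the entangled
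state selected by the counts need not be one of four fixed states. We also
prove that no such circuit has zero error.
\end{abstract}

\maketitle

Quantum teleportation transfers an unknown state by projecting its carrier,
together with one half of an Einstein-Podolsky-Rosen (EPR) pair, onto a
maximally entangled state \cite{Bennett}. For photons this Bell state
measurement (BSM) is the difficult step. A fixed passive interferometer with
vacuum ancillas performs it at most half of the time \cite{CL}, even if every
maximally entangled state is accepted as an outcome \cite{Calsamiglia}. Kim,
Kulik, and Shih separated all four Bell states by sum frequency generation
(SFG) \cite{KKS}. Their analyzer responds only when the two photons are
upconverted, and this remains a rare event in present devices \cite{SFG}.

We ask whether three conditions can be met together: (i) an {\em arbitrary}
polarization state is teleported through a {\em single} Bell pair, (ii) every
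event is kept and the fidelity is as close to one as desired, and (iii) the
analyzer is a {\em fixed Gaussian} circuit followed by photon counters. The
last condition admits beam splitters, laser light, and classically pumped
crystals. It excludes single-photon nonlinearities, prepared non-Gaussian
states, and feed-forward inside the analyzer.

Each known approach gives up one of these conditions. Feed-forward \cite{KLM}
and large entangled ancillas \cite{Grice} bring the success probability close
to one, and single-photon ancillas bring it to $403/512$ \cite{EvL,Yamazaki},
but all violate (iii). Continuous-variable teleportation of a photonic qubit
\cite{Takeda} violates (i), since unit fidelity requires unbounded
entanglement. Under (i) and (iii), the best published success probability that
we know is the $64.3\%$ of Zaidi and van Loock, who squeeze the outputs of the
passive analyzer \cite{ZvL,Review}. Their method has since been extended to
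qudits \cite{Bianchi,Laha}. Kilmer and Guha analyzed it further and left open
whether squeezing can bring the efficiency close to $100\%$ \cite{KG}.

In this Letter we show that, for teleportation, it can: all three conditions
are compatible. As in generalized fusion \cite{Bartolucci,Schmidt}, we let the
counts select {\em any} maximally entangled state, which is all that the
receiver needs. The result is theoretical and assumes lossless components.

The scheme has four parts: (a) photon 1, in the state
$|\psi\rangle=\alpha|0\rangle+\beta|1\rangle$, where $0$ and $1$ denote
horizontal and vertical polarization, (b) photons 2 and 3, in the state
$(|00\rangle+|11\rangle)/\sqrt2$, (c) Alice's analyzer for photons 1 and 2, and
(d) Bob's wave plates for photon 3. By a {\em Gaussian analyzer} we mean one
fixed Gaussian unitary, displacements included, acting on the input and on
finitely many vacuum modes, with a photon counter on every output mode.

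It costs nothing to allow $n\ge2$ input photons, each in its own pair of
polarization modes. A pattern of counts $o$ has amplitude
$\langle m_o|\Psi\rangle$ for the $n$-qubit input $|\Psi\rangle$, with
$\sum_o|m_o\rangle\langle m_o|=1$. We call
\[
|\Gamma\rangle=(|b_1\cdots b_n\rangle+|b'_1\cdots b'_n\rangle)/\sqrt2
\]
a Greenberger-Horne-Zeilinger (GHZ) state if each pair $b_\mu,b'_\mu$ is
orthonormal. For $n=2$ these are exactly the maximally entangled states. Let
${\cal G}$ be the set of their complex multiples. The {\em error} of the
analyzer is
\begin{align}
\delta&=2^{-n}\sum_o {\rm dist}(m_o,{\cal G})^2\nonumber\\
&=1-2^{-n}\sum_o\max_\Gamma|\langle m_o|\Gamma\rangle|^2 .
\label{delta}
\end{align}
It is the mean infidelity between the state projected upon and the nearest GHZ
state. All outcomes are included.

For $n=2$ this number controls the teleportation. Define the matrix $M_o$ by
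$(M_o)_{kj}=\langle m_o|jk\rangle$, and let $s_o\ge s'_o$ be its singular
values. Then $\sum_o(s_o^2+s_o'^2)=4$, and the maximum in Eq.~(\ref{delta}) is
$(s_o+s'_o)^2/2$, so that
\begin{equation}
\delta=\tfrac18\sum_o(s_o-s'_o)^2 .\label{delta2}
\end{equation}
Bob's unnormalized state is $M_o|\psi\rangle/\sqrt2$. On learning $o$ he undoes
the unitary factor in the polar decomposition of $M_o$, which leaves
$|M_o|\,|\psi\rangle/\sqrt2$. The variance of $|M_o|$ in any state is at most
$(s_o-s'_o)^2/4$. Hence the fidelity, for {\em every} input, obeys
\begin{equation}
1-F=\tfrac12\sum_o{\rm Var}_\psi|M_o|\le\delta .\label{F}
\end{equation}
Bob may instead apply the passive filter $s'_oM_o^{-1}$ and watch its reject
port. He then holds an {\em exact} copy with probability
$P=\frac12\sum_os_o'^2$, and the Cauchy-Schwarz inequality gives
\begin{equation}
1-P=\tfrac14\sum_o(s_o^2-s_o'^2)\le2\sqrt\delta .\label{P}
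\end{equation}
Given the same freedom, the analyzer of Ref.~\cite{ZvL} has $\delta=11/108$ and
$P=11/16$ \cite{note}.

Our main result is the following. {\em For all $n\ge2$ and $N\ge1$ there is a
Gaussian analyzer, with finite squeezing and at most $65nN$ modes, for which}
\begin{equation}
\delta<2n/N .\label{main}
\end{equation}
In particular, teleportation is possible with $F>1-4/N$, or exactly with
$P>1-4/\sqrt N$. Conversely, {\em every Gaussian analyzer for two photons obeys}
\begin{equation}
\delta\ge\frac1{16\langle k^2\rangle}>0,\label{converse}
\end{equation}
{\em where $k$ is the total number of counts for the maximally mixed input.}
Unit fidelity is therefore the supremum under conditions (i) and (iii), and it
is not attained.

The principle is simple. Use quadratures with $[x,p]=i$. The wave function of a
polarization qubit is $\sqrt2(\alpha x_H+\beta x_V)$ times that of the vacuum.
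Measuring $\xi=(x_H,x_V)$ thus projects the photon onto the linear polarization
along $\xi$. Suppose that the $n$ polarizations are first all turned by
$+45^\circ$ or all by $-45^\circ$, and that these alternatives are equally
likely and indistinguishable. The projection is then onto a vector of the form
\begin{equation}
\bigotimes_\mu\xi^\mu+e^{i\phi}\bigotimes_\mu J\xi^\mu,\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.\label{ghz}
\end{equation}
Since $\xi$ and $J\xi$ are orthogonal and equally long, this vector lies in
${\cal G}$ for all real $\xi^\mu$ and {\em every} phase $\phi$. We shall let the
sign of a vacuum quadrature choose between the alternatives. The obstacle is
that a quadrature also has a random magnitude, whereas the angle must be
$45^\circ$. We remove this randomness by averaging over $N$ further modes.

We first describe an idealized measurement, and afterwards reproduce it with
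counters. Take $N+1$ control modes with positions $y=(y_0,\dots,y_N)$. For each
photon $\mu$ take two registers with positions
$x^\mu,t^\mu\in\R^{2N+1}\otimes\R^2$. Let $e$ be the first basis vector of
$\R^{2N+1}$, and let $\Pi=e^T\otimes1$. The two components of $\Pi x^\mu$ belong
to the polarization modes of photon $\mu$. All other modes start in the vacuum.
The idealized measurement multiplies the wave function by $e^{iV}$ and then
measures all momenta, where
\begin{align}
V&=\Lambda W(y)+\lambda\sum_{\mu=1}^n t^\mu\cdot G(y)x^\mu,\label{V}\\
W&=\tfrac13y_0^3-y_0\sum_{j=1}^Ny_j^2,\qquad G=1+T(y)\otimes J .\nonumber
\end{align}
Here $T(y)$ is a real symmetric matrix, {\em linear} in $y$, so $V$ is a cubic
polynomial. The second term of $V$ reads out $x^\mu$ in a frame turned by
$\arctan T(y)$. The first reads out $y$ up to its overall sign.

Let $\delta_V$ be the error of this measurement, with the sum in
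Eq.~(\ref{delta}) replaced by an integral. Because ${\cal G}$ is closed under
scaling and complex conjugation, $\delta_V$ may be computed from the vector of
amplitudes in any coordinates for the outcome. By the triangle inequality,
$\sqrt{\delta_V}$ changes by at most the $L^2$ norm of a change in that vector.

We now construct $T$. Write $\langle\cdot\rangle_+$ for the average over the
vacuum distribution of $y$, in which the components are independent with
variance $1/2$, conditioned on $y_0>0$. For $a>0$ put
\[
h_j(a)=\frac{y_0y_j^2}{y_0^2+a^2y_j^2},\qquad
w(a)=4\sqrt{\frac{a(1+a)^3}{\pi}} .
\]
For each fixed $y_0>0$,
\begin{equation}
\E_{y_j}\int_0^\infty h_j(a)\,da=\frac\pi2\,\E|y_j|=\frac{\sqrt\pi}2 .
\label{h1}
\end{equation}
The ratio $z=y_0/y_j$ has the Cauchy distribution and is independent of
$y_0^2+y_j^2$, whose mean is one. Therefore
\begin{equation}
\langle h_j^2\rangle_+
=\int_{-\infty}^\infty\frac{z^2\,dz/\pi}{(1+z^2)^2(a^2+z^2)^2}
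=\frac1{2a(1+a)^3}.\label{h2}
\end{equation}
The last integral follows by differentiating
$\int z^2dz/[(z^2+a^2)(z^2+b^2)]=\pi/(a+b)$ in $a$ and $b$.

Draw $a_1,\dots,a_N$ independently with density $2/[\sqrt\pi\,w(a)]$. This
density is normalized, since its primitive is $\sqrt{a/(1+a)}$. Given $y_0>0$,
the variables $w(a_j)h_j(a_j)$ are independent and have mean $1$, by
Eq.~(\ref{h1}). Their overall mean square is $8/\pi$, by Eq.~(\ref{h2}). Their
average
\begin{equation}
f(y)=\frac1N\sum_{j=1}^Nw(a_j)h_j(a_j)\label{f}
\end{equation}
thus has mean square deviation $(8/\pi-1)/N$ from $1$. It follows that some
{\em fixed} choice of the $a_j$, which we keep from now on, satisfies
\begin{equation}
\langle(f-1)^2\rangle_+\le\frac{8/\pi-1}N<\frac{1.55}N .\label{fvar}
\end{equation}

The function $f$ is close to the sign of $y_0$, yet it is rational and
homogeneous of degree one. Such functions are Schur complements of matrices
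linear in $y$ \cite{Bess}. Explicitly, let
\[
K=\bigoplus_{j=1}^N\begin{pmatrix}y_0&a_jy_j\\a_jy_j&-y_0\end{pmatrix},\quad
v=\bigoplus_{j=1}^N\sqrt{\frac{w(a_j)}N}\begin{pmatrix}y_j\\0\end{pmatrix}.
\]
The $j$th block of $K$ squares to $y_0^2+a_j^2y_j^2$, so $v^TK^{-1}v=f$. With a
constant $R>0$, define
\begin{equation}
T=\begin{pmatrix}0&Rv^T\\Rv&-R^2K\end{pmatrix},\qquad
\kappa=e^T\frac{2T}{1+T^2}\,e .\label{T}
\end{equation}
For $y_0\neq0$, block inversion gives
\[
e^T(1-iT)^{-1}e=\frac1{1+R^2v^T(1+iR^2K)^{-1}v}\to\frac1{1-if}
\]
as $R\to\infty$. Twice the imaginary part of the left side is $\kappa$, so
$1-\kappa\to(1-f)^2/(1+f^2)$. Since $|\kappa|\le1$, dominated convergence and
Eq.~(\ref{fvar}) let us fix a finite $R$ with
\begin{equation}
\langle1-\kappa\rangle_+<1.6/N .\label{kappa}
\end{equation}

Next we compute the amplitudes of the registers of one photon at fixed $y$,
dropping the index $\mu$. Their phase $\lambda\,t\cdot Gx$ is one half of the
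quadratic form in $(x,t)$ with matrix
\[
S=\lambda\begin{pmatrix}0&G^T\\G&0\end{pmatrix}.
\]
Because $G^TG=GG^T=(1+T^2)\otimes1$, we have $1+S^2=D\oplus D$ with
\[
D=[1+\lambda^2(1+T^2)]\otimes1 .
\]
If the photon were absent, the amplitude of the momenta $p$ would be the
normalized Gaussian
\[
c(y,p)\propto\exp[-\tfrac12\,p\cdot(1-iS)^{-1}p].
\]
Its squared modulus is a normal density with covariance $(D\oplus D)/2$.
Crucially, $D$ is {\em even} in $y$. The substitution
$p=[(D\oplus D)/2]^{1/2}q$ is thus the same at $y$ and $-y$, and in both cases
it makes $q=(q_x,q_t)$ a standard normal vector.

The photon multiplies the wave function by a component of $\sqrt2\,\Pi x$, and
$x$ acts as $i\partial/\partial p_x$. Using
$(1-iS)^{-1}=(1+iS)(1+S^2)^{-1}$, we find that the amplitudes for the two
polarizations at $\pm y$ form the vector $c(\pm y,p)\,u_\pm$, with
\begin{equation}
u_\pm=\Pi D^{-1/2}[\lambda G(\pm y)^Tq_t-iq_x].\label{u}
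\end{equation}
Let $\Theta=\arctan T(y)$, and let $O=\cos\Theta\otimes1+\sin\Theta\otimes J$,
which is an orthogonal matrix. As $\lambda\to\infty$, we have $D^{-1/2}\to0$ and
$\lambda D^{-1/2}G\to O$, uniformly in $y$. Also $G(-y)=G(y)^T$. Hence $u_\pm$
converge in mean square, uniformly in $y$, to the real vectors
\[
\xi_+=\Pi O^Tq_t,\qquad \xi_-=\Pi Oq_t .
\]
Their second moments are $\E|\xi_\pm|^2=2$ and
\[
\E\,\xi_-\xi_+^T=\Pi O^2\Pi^T=(e^T\cos2\Theta\,e)\,1+\kappa J ,
\]
so $\E\,\xi_-\cdot J\xi_+=2\kappa$. The vectors $q^\mu$ of different photons are
independent. Therefore $\bigotimes u_\pm^\mu\to\bigotimes\xi_\pm^\mu$ in the
same sense, and
\begin{equation}
\E\Big|\bigotimes_\mu\xi_-^\mu-\bigotimes_\mu J\xi_+^\mu\Big|^2
=2^{n+1}(1-\kappa^n).\label{diff}
\end{equation}

We turn to the control modes. Writing $y=(y_0,y')$, we have
\[
\nabla W=(y_0^2-|y'|^2,\,-2y_0y'),\qquad|\nabla W|=|y|^2 .
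\]
This map is even. It sends the half space $y_0>0$ diffeomorphically onto the
complement of a ray: the preimage of $(\zeta_0,\zeta')$ is
$y_0=[(|\zeta|+\zeta_0)/2]^{1/2}$, $y'=-\zeta'/(2y_0)$. We may therefore label
the measured control momentum as $\Lambda\nabla W(y)$ with $y_0>0$. In this
labeling, a wave function $A(y)$ multiplied by $e^{i\Lambda W}$ gives the
amplitude
\begin{align*}
({\cal F}_\Lambda A)(y)={}&(\Lambda/2\pi)^{(N+1)/2}\,|\det W''(y)|^{1/2}\\
&\times\int e^{i\Lambda[W(z)-z\cdot\nabla W(y)]}A(z)\,dz .
\end{align*}
By Plancherel's theorem ${\cal F}_\Lambda$ is an isometry into $L^2$ of the half
space. We claim that, as $\Lambda\to\infty$,
\begin{equation}
({\cal F}_\Lambda A)(y)-e^{i\chi}A(y)-e^{-i\chi}A(-y)\to0\label{fold}
\end{equation}
in $L^2$. Here $\chi=\Lambda(W-y\cdot\nabla W)+\frac\pi4\,{\rm sgn}\,W''$, and
sgn denotes the signature.

To prove this, first let $A$ be smooth with compact support in the open upper
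half space. In that half space the phase has the single nondegenerate critical
point $z=y$. The stationary phase formula \cite{Hormander} then gives
$B_\Lambda=e^{-i\chi}{\cal F}_\Lambda A\to A$ pointwise. The functions
$B_\Lambda$ and $A$ have equal norms, so Fatou's lemma applied to
$2|B_\Lambda|^2+2|A|^2-|B_\Lambda-A|^2$ yields convergence in norm. The lower
half space is treated in the same way, with critical point $z=-y$. Sums of such
functions are dense and the operators in Eq.~(\ref{fold}) are uniformly bounded.
The claim thus holds for every square-integrable $A$, including $A$ with values
in a Hilbert space.

Apply Eq.~(\ref{fold}) to the vector of amplitudes found above, multiplied by
the even vacuum wave function $g(y)$ of the control modes. Up to a remainder
that vanishes in $L^2$, the outcome $(y,q^1,\dots,q^n)$ has the amplitude vector
\begin{equation}
g(y)\sqrt{\rho(q)}\,\Big[e^{i\phi_+}\bigotimes_\mu u_+^\mu
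+e^{i\phi_-}\bigotimes_\mu u_-^\mu\Big].\label{final}
\end{equation}
Here $\rho$ is the standard normal density, and the real phases $\phi_\pm$ are
known functions of the outcome. Replacing $u_+^\mu$ by $\xi_+^\mu$ and $u_-^\mu$
by $J\xi_+^\mu$ turns this into a multiple of Eq.~(\ref{ghz}), whatever the
phases are. Equation~(\ref{diff}) gives the limiting cost of the replacement,
and $g^2$ has integral $1/2$ over the half space. Consequently
\begin{align}
\limsup_{\lambda\to\infty}\,\limsup_{\Lambda\to\infty}\delta_V
&\le\langle1-\kappa^n\rangle_+\nonumber\\
&\le n\langle1-\kappa\rangle_+<1.6\,n/N .\label{ideal}
\end{align}
We fix finite $\lambda$ and $\Lambda$ with $\delta_V<2n/N$.

It remains to build the apparatus. That a displaced photon counter can supply a
cubic phase was observed by Gottesman, Kitaev, and Preskill \cite{GKP}. Turning
this into a {\em gate} uses feed-forward \cite{GKP,Miyata,Budinger}. Here the
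cubic phase is followed directly by a momentum measurement, and all corrections
can be made on the recorded numbers.

First fix a rule for reading the idealized outcome. Let $X$ and $p$ now denote
all positions and momenta, and let $\Psi(X)$ be the input wave function,
including the vacuum modes. The amplitudes are Fourier transforms of the
Schwartz functions $e^{iV}\Psi$, so they are continuous. Approximating the
second form of Eq.~(\ref{delta}) by Riemann sums, we obtain finitely many
disjoint boxes $\Omega_l$ and GHZ states $\Gamma_l$ with
\begin{equation}
2^{-n}\sum_l\Pr(p\in\Omega_l\,|\,{\rm input}\ \Gamma_l)>1-2n/N .\label{boxes}
\end{equation}
If $p$ is replaced by any function of the counts of a Gaussian analyzer, the
left side is at most $1-\delta$ for that analyzer. It is thus enough to
approximate these finitely many probabilities.

The identity
\[
24\,z_1z_2z_3=\sum_{s,s'=\pm1}ss'(z_1+sz_2+s'z_3)^3
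\]
lets us write $V=Q+\frac13\sum_{j=1}^L\ell_j^3$, with $Q$ a quadratic form and
$\ell_j$ real linear forms in $X$. Apply the Gaussian unitary $e^{iQ}$. Add $L$
modes with positions $r_j$ in a squeezed vacuum $g_\sigma(r)$ of width $\sigma$,
and apply the Gaussian unitary that shifts $r_j$ by $\ell_j(X)$. The state is now
\[
e^{iQ(X)}\Psi(X)\,g_\sigma(r-\ell(X)).
\]
Suppose that we measure the momenta $p'$ of the original modes and the
observables $\nu_j=p_{r_j}+r_j^2$ of the added ones. This is a momentum
measurement preceded by the phase $\exp(i\sum_jr_j^3/3)$. In the variables $X$
and $d=r-\ell(X)$, the wave function including that phase is
\[
e^{iV_d(X)}\Psi(X)g_\sigma(d),\qquad V_d=Q+\tfrac13\sum_j(\ell_j+d_j)^3 .
\]
The Fourier kernel has exponent $p'\cdot X+\nu\cdot r=p\cdot X+\nu\cdot d$, where
\begin{equation}
p=p'+\sum_j\nu_j\nabla\ell_j .\label{post}
\end{equation}
The vectors $\nabla\ell_j$ are constants, so Alice can calculate $p$ from her
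record. By Plancherel's theorem in $d$, its distribution is the momentum
distribution of $e^{iV_d}\Psi$ averaged with weight $g_\sigma(d)^2$. In
particular it has a density. Since $e^{iV_d}\Psi\to e^{iV}\Psi$ in norm as
$d\to0$, we can fix $\sigma>0$ so that Eq.~(\ref{boxes}) still holds.

Each mode is now measured separately, in an observable $H_0=p+\gamma x^2$ with
$\gamma=0$ or $1$, where $x,p$ are its own quadratures. Replace this by
\begin{align}
H_\epsilon&=H_0+\epsilon(x^2+p^2)\nonumber\\
&=(\gamma+\epsilon)x^2+\epsilon\Big(p+\frac1{2\epsilon}\Big)^2
-\frac1{4\epsilon}\nonumber\\
&=\sqrt{\epsilon(\gamma+\epsilon)}\,(2\hat k+1)-\frac1{4\epsilon}.\label{count}
\end{align}
Here $\hat k$ is the {\em photon number} of the mode after one displacement and
one squeezer. Schwartz functions form a core for every $H_\epsilon$ and for
$H_0=e^{-i\gamma x^3/3}\,p\,e^{i\gamma x^3/3}$, and $H_\epsilon\to H_0$ on them.
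Convergence on a common core implies $e^{isH_\epsilon}\to e^{isH_0}$ strongly
for each real $s$ \cite{RS}. The same holds for tensor products over the modes,
so the joint characteristic functions converge. By L\'evy's continuity theorem,
the vector (\ref{post}) computed from the counts converges in distribution. The
boundaries of the boxes have probability zero in the limit. Hence
Eq.~(\ref{boxes}) holds for some $\epsilon>0$, and the resulting Gaussian
analyzer has $\delta<2n/N$.

Finally, $T$ has $6N$ nonzero entries, each proportional to one component of
$y$. Thus $V$ has $12nN+N+1$ cubic monomials, and each needs at most four
cubes. Together with the $N+1+4n(2N+1)$ original modes, the total is at most
$5(N+1)+n(56N+4)\le65nN$. This completes the proof of Eq.~(\ref{main}).

We now prove the converse, Eq.~(\ref{converse}). The argument uses mean photon
numbers, as do the criteria of van Loock and L\"utkenhaus for passive optics
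\cite{vLL}. Write the $j$th output mode as
$\hat c_j=\alpha_j\cdot\hat a+\beta_j\cdot\hat a^\dagger+\cdots$, where
$\hat a=(\hat a_H,\hat a_V)$ belongs to photon 1 and the dots stand for the
other modes and a constant. The commutation relations for the inverse
transformation give
\[
\sum_j(|\alpha_j|^2-|\beta_j|^2)=2 .
\]
Let photon 1 have unit Bloch vector $\omega$, and let photon 2 be maximally
mixed. Terms that change the photon number in the modes $\hat a$ have zero mean.
The mean count in mode $j$ is therefore a constant plus $\tau_j\cdot\omega$,
where $\tau_j$ is a sum of two vectors of lengths $|\alpha_j|^2/2$ and
$|\beta_j|^2/2$. It follows that $\sum_j|\tau_j|\ge1$.

Averaging over the sphere, we find an $\omega$ with
$\sum_j|\tau_j\cdot\omega|\ge1/2$. The signed count
$\sum_j{\rm sign}(\tau_j\cdot\omega)k_j$ is bounded in modulus by the total
count $k_o$, and its means for the inputs $\pm\omega$ differ by at least one.
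The probabilities of $o$ for these two inputs differ by at most
$(s_o^2-s_o'^2)/2$. For the maximally mixed input that probability is
$(s_o^2+s_o'^2)/4$. The Cauchy-Schwarz inequality and Eq.~(\ref{delta2}) give
\[
1\le\tfrac12\sum_ok_o(s_o+s'_o)(s_o-s'_o)
\le\tfrac12\sqrt{8\langle k^2\rangle}\sqrt{8\delta}.
\]
This is Eq.~(\ref{converse}), since $\langle k^2\rangle$ is finite for a
Gaussian analyzer.

Two limits of the result should be kept in mind. First, the analyzer does not
tell the four standard Bell states apart. Bob's correction is a general
polarization transformation, and Alice sends more than two bits. This suffices
for teleportation and entanglement swapping, but the question of Ref.~\cite{KG}
remains open for the discrimination of a fixed Bell basis. Second, the
construction is not a practical design. The parameters $R$, $\lambda$,
$\Lambda$, $\sigma$, and $\epsilon$ were fixed one after another, and we have
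not bounded the squeezing they require or the effect of loss.
Equation~(\ref{converse}) shows that the second moment of the photon number must
diverge in any Gaussian scheme whose error tends to zero.

To summarize, a fixed Gaussian circuit with photon counters can teleport a
polarization qubit through one Bell pair with any fidelity short of one, without
discarding a single event. Two ingredients make this possible: (i) a coherent
choice between two homodyne frames at right angles, whose angle is stabilized by
averaging over vacuum modes, and (ii) the reproduction of a cubic phase and the
subsequent momentum measurement by photon counting alone. The near certainty
that the SFG analyzer would reach at unit conversion of single photons can thus
be reached, in principle, with crystals that serve only as parametric
amplifiers.

\begin{thebibliography}{99}
\bibitem{Bennett} C.~H. Bennett {\em et al.}, Phys. Rev. Lett. {\bf 70}, 1895
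(1993).
\bibitem{CL} J. Calsamiglia and N. L\"utkenhaus, Appl. Phys. B {\bf 72}, 67
(2001).
\bibitem{Calsamiglia} J. Calsamiglia, Phys. Rev. A {\bf 65}, 030301 (2002).
\bibitem{KKS} Y.-H. Kim, S.~P. Kulik, and Y. Shih, Phys. Rev. Lett. {\bf 86},
1370 (2001).
\bibitem{SFG} J. Akin {\em et al.}, Phys. Rev. Lett. {\bf 134}, 160802 (2025);
Y. Tsujimoto {\em et al.}, ``Experimental entanglement swapping through
single-photon $\chi^{(2)}$ nonlinearity,'' Nat. Commun. (2025).
\bibitem{KLM} E. Knill, R. Laflamme, and G.~J. Milburn, Nature {\bf 409}, 46
(2001).
\bibitem{Grice} W.~P. Grice, Phys. Rev. A {\bf 84}, 042331 (2011).
\bibitem{EvL} F. Ewert and P. van Loock, Phys. Rev. Lett. {\bf 113}, 140403
(2014).
\bibitem{Yamazaki} T. Yamazaki, R. Ikuta, and T. Yamamoto, arXiv:2301.06551.
\bibitem{Takeda} S. Takeda {\em et al.}, Nature {\bf 500}, 315 (2013).
\bibitem{ZvL} H.~A. Zaidi and P. van Loock, Phys. Rev. Lett. {\bf 110}, 260501
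(2013).
\bibitem{Review} For a review see L. Bianchi, C. Marconi, and D. Bacco,
arXiv:2509.18756.
\bibitem{Bianchi} L. Bianchi, C. Marconi, J. Sperling, and D. Bacco,
arXiv:2412.07353.
\bibitem{Laha} P. Laha and P. van Loock, arXiv:2606.29432.
\bibitem{KG} T. Kilmer and S. Guha, arXiv:1809.09264.
\bibitem{Bartolucci} S. Bartolucci {\em et al.}, arXiv:2106.13825.
\bibitem{Schmidt} F. Schmidt and P. van Loock, arXiv:2410.20261.
\bibitem{note} In that circuit the events with odd counts identify two Bell
states. They contribute $0$ to $\delta$ and $1/2$ to $P$. For each polarization
the circuit is equivalent to a two-mode squeezer followed by a beam splitter. At
the working point the vacuum yields $k$ pairs with probability $2/3^{k+1}$, and
an input pair multiplies the amplitude by $z_k=(2k-1)/\sqrt3$, up to a phase.
The remaining events thus have diagonal $M_o$, with singular values proportional
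to $|z_k|$ and $|z_{k'}|$. Averaging over independent $k,k'$ gives
$\delta=\frac18\E(|z_k|-|z_{k'}|)^2=11/108$ and
$P=\frac12+\frac12\E\min(z_k^2,z_{k'}^2)=11/16$.
\bibitem{Bess} M.~F. Bessmertny\u{\i}, Oper. Theory Adv. Appl. {\bf 134}, 157
(2002). Only the explicit case verified in the text is used.
\bibitem{Hormander} L. H\"ormander, {\em The Analysis of Linear Partial
Differential Operators I} (Springer, 1990), Sec.~7.7. For the use of a
single-mode cubic phase and a homodyne measurement to create two-component
superpositions, see A.~V. Baeva {\em et al.}, arXiv:2307.06349.
\bibitem{GKP} D. Gottesman, A. Kitaev, and J. Preskill, Phys. Rev. A {\bf 64},
012310 (2001); see also S.~D. Bartlett and B.~C. Sanders, quant-ph/0110039.
\bibitem{Miyata} K. Miyata {\em et al.}, arXiv:1507.08782, who formulate the
cubic gate through a measurement of the nonlinear quadrature $p+\gamma x^2$.
\bibitem{Budinger} N. Budinger, U.~L. Andersen, and P. van Loock,
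arXiv:2609.34803.
\bibitem{RS} M. Reed and B. Simon, {\em Methods of Modern Mathematical Physics
I} (Academic Press, 1980), Theorems VIII.21 and VIII.25.
\bibitem{vLL} P. van Loock and N. L\"utkenhaus, Phys. Rev. A {\bf 69}, 012302
(2004).
\end{thebibliography}
\end{document}
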